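# The homology of Temperley–Lieb algebras of arbitrary Coxeter type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the first non-zero homology group in positive degree of the generalized Temperley–Lieb algebra of any Coxeter graph, for any ground ring and any parameter. We also prove that the Temperley–Lieb algebras of types $B$ and $D$ satisfy homological stability with slope one. Unlike in type $A$, their stable homology can be non-trivial. Finally, we show that stability fails for some Coxeter graphs with a growing tail.

## 1. Introduction

Fix a commutative ring $R$ and an element $a\in R$. Graham [Gra] attached to every Coxeter graph $\Gamma$ an algebra $\mathcal{TL}(\Gamma)$, with one generator $U_s$ for each vertex. For a path with unlabelled edges this is the classical Temperley–Lieb algebra with loop value $a$. Letting every $U_s$ act by zero makes $R$ into a module $\mathbb 1$, and we study
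$$H_i(\Gamma)=\operatorname{Tor}_i^{\mathcal{TL}(\Gamma)}(\mathbb 1,\mathbb 1).$$

A set of vertices is *independent* if no two of them are joined by an edge. We call a non-empty independent set $F$ a *fort* if, whenever a vertex has exactly one neighbour in $F$, the label of the connecting edge is even or $\infty$. (Unlabelled edges have label $3$. The name is adapted from zero forcing in graph theory [FH].) Our main result says that forts determine where the homology begins.

**Theorem A.** *Let $\Gamma$ be a Coxeter graph with finitely many vertices. If $\Gamma$ has no fort, or if $a$ is a unit, then $H_i(\Gamma)=0$ for all $i>0$. If the smallest forts have $r$ elements and there are $f$ of them, then*
$$H_i(\Gamma)=0\ \text{ for }0<i<2r-1,\qquad H_{2r-1}(\Gamma)\cong (R/aR)^f .$$

Here are some special cases.

| Type | Acyclic for all $a$ if | Otherwise $2r-1$ equals | $f$ |
|---|---|---|---|
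| $A_n$, $H_n$ | $n$ is even | $n$ | $1$ |
| $B_n$, $n\ge3$ | never | $1$ | $1$ |
| $D_4$ | never | $3$ | $3$ |
| $D_n$, $n\geq5$ | never | $3$ | $1$ |
| $E_n$ ($n\ge 6$), $F_n$ ($n\ge4$) | $n$ is even | $n-2$ | $1$ |
| $I_2(m)$ | $m$ is odd | $1$ | $2$ |
| $\widetilde A_{n-1}$, $n\ge3$ | $n$ is odd | $n-1$ | $2$ |

**Previously known results.** In type $A$, Theorem A is the combined work of Boyd–Hepworth [BH], Randal-Williams [RW] and Sroka [Sr]. The higher groups in that type are studied by Boyd–Boyde–Randal-Williams–Sroka [BBRS]. In the introduction to [BH], Boyd–Hepworth raise the problem of homological stability for several other families, including the Temperley–Lieb algebras of types $B$ and $D$. Related families have since been treated, for example in [By], [FG] and [Mo]. To our knowledge these two have remained open.

**Theorem B.** *Let $X_n$ be $B_n$ with $n\ge2$ or $D_n$ with $n\geq 4$.*

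1. *The map $H_i(X_n)\to H_i(X_{n+1})$ is bijective for $i\le n-2$ and surjective for $i=n-1$.*
2. *If $R$ is a field and $a=0$, the stable homology in type $B$ has Poincaré series $1/(1-z)$ in characteristic different from $2$. In characteristic $2$ the series is*
$$\frac{2}{1-z^3+\sqrt{(1-2z-z^3)^2-4z^4}}=1+z+z^2+2z^3+4z^4+8z^5+\cdots.$$

*Remark.* By Theorem A, the maps $H_1(B_2)\to H_1(B_3)$ and $H_3(D_4)\to H_3(D_5)$ are not injective when $a$ is not a unit. In type $D$, the stable homology is $0,0,R/aR$ in degrees $1,2,3$. We do not compute it in higher degrees.

The connected graphs for which $\mathcal{TL}(\Gamma)$ has finite rank are $A_n,B_n,D_n,E_n,F_n,H_n$ and $I_2(m)$ [Gra, St1]. Theorems A and B therefore give stability for all six of these families indexed by $n$. Coxeter groups [He] and Artin monoids [Bo] satisfy stability whenever a path of unlabelled edges grows from a vertex of a fixed graph. The Temperley–Lieb analogue of that statement is false.

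**Theorem C.** *Let $R=\mathbb F_2$ and $a=0$, and let $\Gamma_n$ be the graph*
$$u\overset{4}{\text{ —— }}v\overset{\infty}{\text{ —— }}t_0\overset{\infty}{\text{ —— }}t_1\text{ —— }t_2\text{ —— }\cdots\text{ —— }t_n .$$
*Then $H_3(\Gamma_{n-1})\to H_3(\Gamma_n)$ is not surjective for any $n\ge2$.*

**Comparison with work of Sroka [Sr].** Our starting point is Sroka's cellular Davis complex. It resolves $\mathbb 1$ by left ideals $\operatorname{Cup}(F)$, which a zigzag retraction shows to be projective with at most one exception. Boyde [By] abstracted this method to covers by idempotent left ideals. Lemmas 3.2 and 3.4 below extend Sroka's two arguments to all Coxeter graphs.

For a sharp result we resolve both copies of $\mathbb 1$. Tor groups between cap and cup modules already appear in type $A$ in [BBRS]. We compare them with the *intersections* of these ideals, by means of complexes $C(F,G)$ defined in Section 3.1.

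**Theorem D.** *There is a first quadrant spectral sequence with*
$$E^1_{p,q}=\bigoplus_{\substack{F,G\text{ independent}\\ |F|+|G|=p}}H_q\,C(F,G)$$
*that converges to $H_{p+q-1}(\Gamma)$ in total degrees $p+q\ge2$. The summand indexed by $(F,G)$ is zero unless both $F$ and $G$ contain a fort.*

**Outline.** Section 2 recalls the algebras and their monomial bases. Section 3 proves Theorems D and A. Section 4 constructs Davis complexes of decorated diagrams and proves Theorems B and C.

## 2. Generalized Temperley–Lieb algebras

Let $\Gamma$ have finite vertex set $S$ and Coxeter matrix $m(s,t)$. We call $s$ and $t$ *distant* if $m(s,t)=2$. Write $[s,t]_k$ for the alternating word $sts\cdots$ of length $k$, and $U_w=U_{s_1}\cdots U_{s_k}$ for a word $w=s_1\cdots s_k$.

**Definition 2.1.** The $R$-algebra $\mathcal{TL}=\mathcal{TL}(\Gamma)$ has generators $U_s$ for $s\in S$ and the following relations.

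1. $U_sU_t=U_tU_s$ if $s$ and $t$ are distant.
2. $U_s^2=aU_s$.
3. If $3\le m=m(s,t)<\infty$, then
$$\sum_{0\le i<m/2}(-1)^i\binom{m-1-i}{i}U_{[s,t]_{m-2i}}=0 .$$

For $m=3$ and $m=4$, the last relation reads $U_{sts}=U_s$ and $U_{stst}=2U_{st}$.

Two words are *equivalent* if they differ by interchanges of consecutive distant letters. A word is *normal* if no equivalent word has a factor $ss$, or a factor $[s,t]_{m(s,t)}$ with $3\le m(s,t)<\infty$. The classes of normal words correspond to the fully commutative elements of the Coxeter group [St1].

**Theorem 2.2** (Graham [Gra]; see also [Gr2, Section 2]). *The elements $U_w$, one for each class of normal words, form an $R$-basis of $\mathcal{TL}$.*

The theorem is usually stated over $\mathbb Z[q^{\pm1}]$ with $a=q+q^{-1}$. This ring is free over the polynomial ring $\mathbb Z[a]$. So the theorem holds over $\mathbb Z[a]$, and hence over every $R$.

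Any word can be expanded in this basis by three kinds of *moves*: interchanging consecutive distant letters, replacing $ss$ by $s$ with coefficient $a$, and replacing $[s,t]_m$ by the shorter words in relation 3.

Let $\mathcal L(w)$ be the set of letters that have an occurrence in $w$ distant from all earlier letters. Define $\mathcal R(w)$ in the same way using later letters. Both sets are independent, and both are non-empty if $w$ is.

**Lemma 2.3.** *If a move takes $w$ to $w'$, then $\mathcal L(w)\subseteq\mathcal L(w')$ and $\mathcal R(w)\subseteq\mathcal R(w')$.*

*Proof.* Interchanges preserve both sets. The other moves replace a factor by one with the same first letter, the same last letter and no new letters. Within the old factor, only the first letter can contribute to $\mathcal L(w)$ and only the last to $\mathcal R(w)$. ∎

## 3. A vanishing theorem for generalized Temperley–Lieb algebras

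For an independent set $F$, let $w_F$ be a word listing its elements and put $U_F=U_{w_F}$. For independent sets $F$ and $G$, define
$$\operatorname{Cap}(F)=U_F\mathcal{TL},\qquad \operatorname{Cup}(G)=\mathcal{TL}\,U_G,\qquad K(F,G)=\operatorname{Cap}(F)\cap\operatorname{Cup}(G).$$
By Lemma 2.3, each of these has a basis of normal words $U_w$. The respective conditions on $w$ are $F\subseteq\mathcal L(w)$, $G\subseteq\mathcal R(w)$, and both together.

### 3.1. The two-sided cellular Davis complex

Choose a total order on $S$.

**Definition 3.1.** The complex $\mathfrak D$ has $\bigoplus_{|G|=p}\operatorname{Cup}(G)$ in degree $p$. Its differential is the sum of the inclusions $\operatorname{Cup}(G)\to\operatorname{Cup}(G\setminus s)$, with signs $(-1)^{|\{s'\in G:\,s'<s\}|}$. The complex $\mathfrak D'$ is defined in the same way from the modules $\operatorname{Cap}(F)$. Using both differentials on the modules $K(F,G)$ gives a double complex, whose total complex we call $\mathfrak K$.

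**Lemma 3.2.** *The augmentations $\mathfrak D\to\mathbb 1$, $\mathfrak D'\to\mathbb 1$ and $\mathfrak K\to R$ are $R$-linear chain homotopy equivalences.*

*Proof.* Each complex is a direct sum over the basis elements $U_w$. The summand of $\mathfrak D$ has a basis indexed by the subsets of $\mathcal R(w)$. It is the augmented chain complex of a simplex, shifted by one. The summand of $\mathfrak D'$ is the analogous complex for $\mathcal L(w)$, and that of $\mathfrak K$ is the tensor product of the two. All three are contractible unless $w$ is empty. ∎

Let $C(F,G)$ be the augmented bar complex
$$\cdots\to\operatorname{Cap}(F)\otimes_R\mathcal{TL}\otimes_R\operatorname{Cup}(G)\to\operatorname{Cap}(F)\otimes_R\operatorname{Cup}(G)\to K(F,G),$$
where the last map is multiplication and $K(F,G)$ has degree zero. Thus
$$H_0\,C(F,G)=K(F,G)/U_F\mathcal{TL}\,U_G .$$

**Proposition 3.3.** *There is a spectral sequence with the $E^1$-page and abutment stated in Theorem D.*

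*Proof.* The complexes $C(F,G)$ are natural for inclusions. With the signs of Definition 3.1, they assemble to the mapping cone of
$$\operatorname{Bar}(\mathfrak D',\mathcal{TL},\mathfrak D)\longrightarrow\mathfrak K .$$
By Lemma 3.2 the source is quasi-isomorphic to $\operatorname{Bar}(\mathbb 1,\mathcal{TL},\mathbb 1)$, which computes $H_*(\Gamma)$ since $\mathcal{TL}$ is $R$-free. The target has no homology in positive degrees. So the cone has homology $H_{i-1}(\Gamma)$ in each degree $i\geq2$. Now filter the cone by $|F|+|G|$. ∎

### 3.2. Pairing cap and cup modules

**Lemma 3.4.** *If an independent set $F$ contains no fort, or if $a$ is a unit, then $U_F=U_FxU_F$ for some $x\in\mathcal{TL}$.*

*Proof.* If $a$ is a unit, take $x=a^{-|F|}$. Otherwise we induct on $|F|$, the empty set being trivial.

As $F$ is not a fort, there are $s\in F$ and $t\in S$ such that $m(s,t)\ge3$ is odd and $t$ is distant from all of $F'=F\setminus s$. The last term of relation 3 is then $\pm U_s$. Hence $U_s=U_syU_s$ for some $y$ in the subalgebra generated by $U_s$ and $U_t$. This $y$ commutes with $U_{F'}$. Writing $U_{F'}=U_{F'}x'U_{F'}$, we obtain
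$$U_F=U_sU_{F'}\,y\,U_s=U_sU_{F'}x'U_{F'}\,y\,U_s=U_F(x'y)U_F.\qquad∎$$

**Corollary 3.5.** *If $F$ or $G$ contains no fort, or if $a$ is a unit, then $C(F,G)$ is acyclic.*

*Proof.* By symmetry we may assume $U_G=U_GxU_G$. Then $e=xU_G$ is idempotent and $\operatorname{Cup}(G)=\mathcal{TL}\,e$ is projective. So the higher Tor groups vanish, and multiplication identifies $\operatorname{Cap}(F)\otimes_{\mathcal{TL}}\operatorname{Cup}(G)$ with $\operatorname{Cap}(F)e=K(F,G)$. ∎

This completes the proof of Theorem D. The next lemma is the source of non-vanishing.

**Lemma 3.6.** *If $F$ is a fort, then the coefficient of $U_F$ in any element of $U_F\mathcal{TL}\,U_F$ lies in $aR$.*

*Proof.* Otherwise some word $w_Fyw_F$ can be taken to $w_F$ by a sequence of moves that never uses $ss\mapsto s$. By Lemma 2.3, every word $w$ in the sequence satisfies $F\subseteq\mathcal L(w)\cap\mathcal R(w)$. Consequently:

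$(*)$ A letter of $F$ that occurs only once in $w$ is distant from every other letter of $w$.

Consider the last word in the sequence in which some $s\in F$ is repeated. The next move shortens an alternating factor in $s$ and a neighbour $t$. It does not change the number of occurrences of the letters of $F\setminus s$, so these already occur once each. By $(*)$ they are distant from $t$. Thus $s$ is the only neighbour of $t$ in $F$.

After the move $s$ occurs once, so $t$ no longer occurs, by $(*)$ again. The factor has therefore been shortened to the single letter $s$, and $m(s,t)$ is odd. This contradicts the definition of a fort. ∎

### 3.3. Proof of Theorem A

The vanishing statements follow from Proposition 3.3 and Corollary 3.5. Since $E^1_{p,q}=0$ for $p<2r$, we also have
$$H_{2r-1}(\Gamma)\cong\operatorname{coker}\bigl(d^1\colon E^1_{2r+1,0}\to E^1_{2r,0}\bigr).$$
The target is the sum of the groups $K(F,G)/U_F\mathcal{TL}\,U_G$ over forts $F,G$ of size $r$.

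Let $U_w$ be a basis element of such a $K(F,G)$. Let $I$ be the set of letters of $F\cap G$ that occur only once in $w$. These are distant from all other letters of $w$, and $w$ is equivalent to $w_{F\setminus I}\,w_I\,y\,w_{G\setminus I}$ for some word $y$. If $|I|<r$, Lemma 3.4 gives $U_I=U_IxU_I$, so
$$U_w=U_F\,x\,U_y\,U_G\in U_F\mathcal{TL}\,U_G.$$
Hence the summands with $F\ne G$ vanish. The summand with $F=G$ is spanned by the elements $U_FU_y$, where $y$ is a normal word in letters distant from $F$.

Because only diagonal summands remain, each summand of $E^1_{2r+1,0}$ maps into at most one of them. The cokernel is therefore the direct sum, over forts $F$ of size $r$, of
$$M_F=K(F,F)\Big/\Bigl(U_F\mathcal{TL}\,U_F+\sum_t K(F\cup t,F)+\sum_tK(F,F\cup t)\Bigr),$$
where $t$ runs over the vertices distant from $F$.

If $y$ has first letter $t$, then $U_FU_y\in K(F\cup t,F)$. So $M_F$ is generated by $U_F$. Choose $s\in F$ and write $U_{F\setminus s}=U_{F\setminus s}xU_{F\setminus s}$. Then
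$$U_FxU_F=U_sU_{F\setminus s}U_s=aU_F,$$
so $a$ annihilates $M_F$. By Lemma 3.6, taking the coefficient of $U_F$ defines a map $M_F\to R/aR$. It sends the generator to $1$, so it is an isomorphism. ∎

**Example 3.7.** Along an unbranched path with odd labels, membership in a fort propagates in steps of two. This gives the table in the introduction, as follows.

- In $A_n$ and $H_n$, the only fort is $\{1,3,\dots,n\}$, for $n$ odd.
- In a cycle of even length, the forts are the two alternating sets. An odd cycle has none.
- Write $E_n$ as a path $1,\dots,n-1$ with a vertex $0$ attached to $3$. The only fort is $\{0,4,6,\dots,n-1\}$, for $n$ odd.
- Write $F_n$ as a path with $m(2,3)=4$. The only forts are $\{3,5,\dots,n\}$ and its union with $\{1\}$, for $n$ odd.
- In $D_n$, the smallest forts are the pairs of leaves with a common neighbour.
- The forts of size one are the vertices that lie on no odd edge. This accounts for $B_n$ and $I_2(m)$.

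**Corollary 3.8.** *Let $\Gamma$ be a forest with odd labels, and suppose that $a$ is not a unit. Then $H_i(\Gamma)=0$ for all $i>0$ if and only if $\Gamma$ has a perfect matching.*

*Proof.* We show by induction that $\Gamma$ has a fort exactly when it has no perfect matching. This is clear if there are no edges. Otherwise, delete a leaf $\ell$ and its neighbour $v$ to obtain $\Gamma'$. This does not affect the existence of a perfect matching.

A fort $F$ of $\Gamma$ avoids $v$ and differs from $\{\ell\}$, so $F\setminus\ell$ is a fort of $\Gamma'$. Conversely, let $F'$ be a fort of $\Gamma'$. If $v$ has no neighbour in $F'$, then $F'$ is a fort of $\Gamma$. If it has one, then $F'\cup\ell$ is. ∎

## 4. Stability theorems

In types $B$ and $D$ there is a fort of bounded size, so Theorem A does not give stability. We deal with it using a sequence of Davis complexes. Until Section 4.4, we write $\mathcal A_n$ for $\mathcal{TL}(B_n)$ or $\mathcal{TL}(D_n)$.

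### 4.1. Dotted diagrams

Put $(\alpha,\beta)=(a,2)$ in type $B$ and $(\alpha,\beta)=(2,a)$ in type $D$.

An *$(l,k)$-diagram* consists of disjoint arcs and loops in a rectangle, up to isotopy. It has $l$ endpoints on the left and $k$ on the right, numbered from the bottom. A component is *exposed* if it borders the region containing the bottom edge. Exposed components may carry dots. A *right cup* is an arc with both ends on the right, and *left cups* are defined likewise.

Let $\mathcal D(l,k)$ be the $R$-module spanned by these diagrams, subject to three relations:

- an undotted loop equals $a$;
- two dots on one component equal $\alpha$ times one dot;
- a loop with one dot equals $\beta$, provided there is another dot in the diagram.

Diagrams are multiplied by gluing. Let $\omega$ be $\beta$ minus the loop with one dot. It commutes with gluing, annihilates every diagram with a dot, and satisfies $\omega^2=\beta\omega$.

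The module $\mathcal D(l,k)$ has a basis with two kinds of elements: the loop-free diagrams with at most one dot on each arc, and the elements $\omega D$ with $D$ loop-free and undotted. These clearly span. To check independence it suffices to work over $\mathbb Z[a]$. Evaluating every loop with one dot as $\beta$ fixes the first kind and kills the second. Sending all dotted diagrams to zero takes $\omega D$ to $\beta D$. We call the span of the elements $\omega D$ the *$\omega$-part*.

Let $x$ be the identity diagram with a dot on its lowest strand. In type $D$, a *star* stands for $1$ minus a dot. Two stars on an arc cancel, and a starred loop equals $\omega$. A *mark* means a dot in type $B$ and a star in type $D$.

For $\epsilon\in\mathbb Z/2$, put $\mathcal D^\epsilon=\mathcal D$ in type $B$. In type $D$, let $\mathcal D^\epsilon(l,k)$ be spanned by the $\omega$-part and the loop-free diagrams whose number of stars has parity $\epsilon$. Gluing adds parities.

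**Lemma 4.1.** *The algebra $\mathcal A_n$ is isomorphic to the subalgebra of $\mathcal D^0(n,n)$ obtained by omitting the basis element $\omega\cdot\mathrm{id}$. The generators $U_1,\dots,U_{n-1}$ map to the usual diagrams. The remaining generator maps to $x$ in type $B$, and to $(1-x)U_1(1-x)$ in type $D$.*

*Proof.* It suffices to work over $\mathbb Z[a]$, or over its free extension $\mathbb Z[q^{\pm1}]$. In type $D$ the statement is [Gr1, Theorem 4.2], whose decorations are our stars.

In type $B$ the relations of Definition 2.1 hold, and the image lies in the stated subalgebra. The image contains $\omega U_1=2U_1-U_1xU_1$, and hence $\omega D$ for all $D\neq\mathrm{id}$. The quotient by the $\omega$-part is the blob algebra. It has rank $\binom{2n}{n}$ and is generated by $x,U_1,\dots,U_{n-1}$ [MS]. So the map is surjective.

The target is free of rank $(n+2)c_n-1$, where $c_n$ is the Catalan number. This is the number of fully commutative elements of type $B_n$ [St2], so the map is bijective. ∎

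The map $\mathcal A_n\to\mathcal A_{n+1}$ adds a strand at the top. All constructions below are compatible with this operation.

**Lemma 4.2.** *If $0<k<n$ and $k\equiv n \pmod 2$, then $\mathcal D^\epsilon(n,k)$ is a projective $\mathcal A_n$-module. Moreover,*
$$\mathbb 1\otimes_{\mathcal A_n}\mathcal D^\epsilon(n,k)=0,\qquad \mathcal D^{\epsilon'}(0,n)\otimes_{\mathcal A_n}\mathcal D^\epsilon(n,k)\cong\mathcal D^{\epsilon+\epsilon'}(0,k),$$
*the isomorphism being given by gluing.*

*Proof.* Putting zigzags in one strand gives undotted diagrams $\iota\in\mathcal D(n,k)$ and $\pi\in\mathcal D(k,n)$ with $\pi\iota=\mathrm{id}$. For $\epsilon=1$ in type $D$, replace them by $\iota(1-x)$ and $(1-x)\pi$.

The idempotent $e=\iota\pi$ lies in the augmentation ideal. Right multiplication by $\pi$ identifies $\mathcal D^\epsilon(n,k)$ with $\mathcal A_ne$, and $\mathcal D^{\epsilon+\epsilon'}(0,k)$ with $\mathcal D^{\epsilon'}(0,n)e$. In both cases the inverse is right multiplication by $\iota$. ∎

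### 4.2. Davis complexes of dotted diagrams

In this subsection $R$ is a field and $a=0$.

For $k\geq 2$ right endpoints we consider the *sites* $1'<1<\dots<k-1$. For $k\le1$ there are none. Site $i$ stands for an unmarked right cup joining $i$ and $i+1$. Site $1'$ stands for a marked right cup joining $1$ and $2$. For a set $F$ of sites with disjoint endpoints, put $\epsilon(F)=1$ if $1'\in F$, and $\epsilon(F)=0$ otherwise.

**Definition 4.3.** The complex $Z^\epsilon(l,k)$ has
$$\bigoplus_{|F|=p}\mathcal D^{\epsilon+\epsilon(F)}(l,k-2p)$$
in degree $p$. The right endpoints in the summand $F$ are those not covered by $F$. The differential is the alternating sum, over $s\in F$, of the maps that insert the cup $s$.

For $0\le j<n/2$, put $Q_j=Z^0(n,n-2j)$. When $j=0$ we omit $\omega\cdot\mathrm{id}$, so that the term of degree zero is $\mathcal A_n$. A superscript $\omega$ denotes the subcomplex of $\omega$-parts.

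**Lemma 4.4.** *Let $Z=Z^\epsilon(l,k)$.*

1. *The homology of $Z/Z^\omega$ is concentrated in degree zero. It has a basis given by the loop-free marked diagrams in $\mathcal D^\epsilon(l,k)$ without right cups.*
2. *The complex $Z^\omega$ is the direct sum of two complexes, with homology concentrated in degrees $0$ and $1$ respectively. Bases of these two groups are given by the undotted loop-free diagrams without right cups, of shapes $(l,k)$ and $(l,k-2)$ respectively.*

*Proof.* As in Lemma 3.2, $Z/Z^\omega$ is a sum over loop-free marked diagrams of augmented simplices. The vertices of each simplex are the sites occupied in the diagram.

A diagram with a right cup occupies at least one site. Indeed, consider its lowest right cup of the form $(i,i+1)$. If $i=1$, this cup occupies site $1$ or $1'$. If $i>1$, the arc ending at $i-1$ either encloses the cup or crosses the rectangle. The cup is then not exposed, so it is unmarked. This proves (1).

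On the $\omega$-part, inserting cup $1'$ is zero in type $B$, and agrees with inserting cup $1$ in type $D$. In type $D$, change basis by subtracting from each generator indexed by $F\ni1'$ the same generator indexed by $(F\setminus1')\cup1$. In both types, $Z^\omega$ now splits according to whether $1'\in F$. The simplex argument applies to each summand and gives (2). ∎

Let $V_j$ be the span of the undotted loop-free $(n,n-2j)$-diagrams, modulo those with right cups. It is an $\mathcal A_n$-module on which dots act by zero. We set $V_j=0$ for $2j>n$. Put $W_j=H_0(Q_j/Q_j^\omega)$. Lemma 4.4 gives
$$Q_j/Q_j^\omega\simeq W_j,\qquad Q_0^\omega\simeq V_1[1],\qquad Q_j^\omega\simeq V_j\oplus V_{j+1}[1]\quad(j\geq1).\tag{1}$$

For $j<n/2$, consider $\mathcal D(n,n-2j)$ modulo the $\omega$-part and the diagrams with right cups. Only the lowest through strand is exposed, so this is a free right module over $R[x]/(x^2-\alpha x)$. Specializing $x$ to $c\in\{0,\alpha\}$ gives a module $\Delta_j(c)$. It has a basis of diagrams whose dots all lie on left cups. Put $\Delta_j=\Delta_j(0)$, so that $\Delta_0=\mathbb 1$.

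In type $B$ we have $\alpha=0$. In type $D$, the parity condition on $W_j$ determines whether the lowest through strand is starred, and that star specializes to $\pm1$. We therefore have an exact sequence and isomorphisms
$$0\to\Delta_j\xrightarrow{\,x\,} W_j\to\Delta_j\to0\quad(\text{type }B),\qquad W_j\cong\Delta_j\cong\Delta_j(\alpha)\quad(\text{type }D).\tag{2}$$

The next map is of a kind familiar from standard modules of the blob algebra [MW].

**Lemma 4.5.** *Let $1\le j<n/2$. If $\beta\ne0$, then $V_j$ is quasi-isomorphic to a direct summand of $Q_j$. If $\beta=0$, there is an exact sequence*
$$0\to\Delta_{j-1}\to\Delta_j\to V_j\to0.\tag{3}$$

*Proof.* If $\beta\neq0$, then $\omega/\beta$ projects $Q_j$ onto $Q_j^\omega$, and we apply (1).

Let $\beta=0$ and $k=n-2j$. Let $\gamma$ be the $(k+2,k)$-diagram consisting of a dotted left cup at $(1,2)$ and $k$ through strands. We claim that right multiplication by $\gamma$ defines a map $\Delta_{j-1}(\alpha)\to\Delta_j(0)$.

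A right cup at site $1$ or $1'$ closes up to a multiple of a dotted loop, which is zero modulo $\omega$. A right cup at site $2$ produces a factor $x$ on the right, which is zero in the target. A right cup at a higher site remains a right cup. Finally, $x\gamma=\alpha\gamma$. This proves the claim.

On basis elements, the map joins the two lowest through strands into a dotted cup. This is a bijection onto the basis elements with at least one dot, whose inverse cuts the highest dotted cup. So the map is injective with cokernel $V_j$. ∎

We will use two homology theories $h_*$ on these modules and complexes. The first is $\operatorname{Tor}^{\mathcal A_n}_*(N,-)$ for a right module $N$. The second is the *relative theory*, for which $h_*(M)$ is the homology of the mapping cone of
$$\operatorname{Bar}(\mathbb 1,\mathcal A_n,M)\to\operatorname{Bar}(\mathbb 1,\mathcal A_{n+1},M^+).$$
Here $M^+$ is the object with the same name and index $j$ as $M$, on $n+1$ strands. Both theories vanish in negative degrees and have long exact sequences.

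**Proposition 4.6.** *Let $h_*$ be one of these theories and let $c\le n$. Suppose that $h_i(Q_j)=0$ whenever $0\le j<n/2$ and $i<c-2j$. Then $h_i(\mathbb 1)=0$ for $i<c$.*

*Proof.* We show that $h_i(\Delta_j)$ and $h_i(V_j)$ vanish for $i<c-2j$, where $j\geq1$ in the second case. We use induction on $i$, for all $j$ at once. The claim is trivial for $i<0$.

Let $0\le i<c-2j$, so that $j<n/2$. By induction $h_{i-2}(V_{j+1})=0$, and $h_{i-1}(V_j)=0$ if $j\ge1$. Hence $h_{i-1}(Q_j^\omega)=0$ by (1). The hypothesis on $Q_j$ now gives $h_i(W_j)=0$.

Since $h_{i-1}(\Delta_j)=0$, it follows from (2) that $h_i(\Delta_j)=0$. For $j\ge1$ we also have $h_{i-1}(\Delta_{j-1})=0$, so Lemma 4.5 gives $h_i(V_j)=0$. ∎

### 4.3. Proof of Theorem B

*Reduction to fields.* For part 1, we must show that the mapping cone of
$$\operatorname{Bar}(\mathbb 1,\mathcal A_n,\mathbb 1)\to\operatorname{Bar}(\mathbb 1,\mathcal A_{n+1},\mathbb 1)$$
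has no homology below degree $n$. Over $\mathbb Z[a]$ this is a non-negatively graded complex of finitely generated free modules. Its lowest non-zero homology group commutes with base change, so it is detected at some residue field. Vanishing over $\mathbb Z[a]$ below degree $n$ implies the same over every $R$.

It therefore suffices to treat fields. By Theorem A we may also assume $a=0$.

*The exceptional terms.* Let $n$ be even and put $N=\mathcal D^\epsilon(0,n)$. Let $k=n-2j>0$. By Lemma 4.2, the terms of $Q_j$ in degrees below $k/2$ are projective. In those degrees, $N\otimes_{\mathcal A_n}Q_j$ agrees with $Z^\epsilon(0,k)$.

A diagram with right endpoints but no left endpoints has a right cup. So Lemma 4.4 gives
$$\operatorname{Tor}_i^{\mathcal A_n}(N,Q_j)=0\quad\text{for }i<n/2-j-1.$$
Proposition 4.6 with $c=n/2-1$ shows that $\operatorname{Tor}_i^{\mathcal A_n}(N,\mathbb 1)=0$ for $i<n/2-1$. Reflecting diagrams, we obtain
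$$\operatorname{Tor}^{\mathcal A_n}_i(\mathbb 1,\mathcal D^\epsilon(n,0))=0\quad\text{for }i<n/2-1.\tag{4}$$

*Stability.* Put $Q_0'=Q_0/\mathcal A_n$, and $Q'_j=Q_j$ for $j\geq1$. If $n$ is odd, then $\operatorname{Tor}_*^{\mathcal A_n}(\mathbb 1,Q_j')=0$ by Lemma 4.2. If $n$ is even, only the terms in the top degree $n/2-j$ contribute, and (4) gives
$$\operatorname{Tor}_i^{\mathcal A_n}(\mathbb 1,Q_j')=0\quad\text{for }i<n-j-1.\tag{5}$$

Let $h_*$ be the relative theory. It vanishes on the free module $\mathcal A_n$, so $h_*(Q_j)\cong h_*(Q_j')$. In the long exact sequence of the cone, $h_i(Q_j')$ lies between $\operatorname{Tor}_i$ on $n+1$ strands and $\operatorname{Tor}_{i-1}$ on $n$ strands. For either parity of $n$, both groups vanish when $i<n-j$. Proposition 4.6 with $c=n$ now proves part 1.

*The stable homology in type $B$.* Now let
$$h_*(M)=\operatorname{colim}_n\operatorname{Tor}_*^{\mathcal A_n}(\mathbb 1,M).$$
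By (5), $h_*(Q_0)$ is $R$ in degree zero, and $h_*(Q_j)=0$ for $j\ge1$.

If the characteristic is not $2$, then $h_*(V_1)=0$ by Lemma 4.5. By (1), $h_*(W_0)$ is $R$ in degree zero. Then (2) gives $h_i(\mathbb 1)\cong R$ for every $i\ge0$.

In characteristic $2$ we have $a=\alpha=\beta=0$. So the number of dots defines a grading, which we call *weight*. In $Q_j$ we also count the dot at site $1'$. The summands $V_j$ and $V_{j+1}[1]$ in (1) then have weights $1$ and $2$. The injections in (2) and (3) raise weight by $1$.

Induction on $i$, in the order used in Proposition 4.6, shows that $h_i(W_j)$, $h_i(\Delta_j)$ and $h_i(V_j)$ are finite-dimensional and concentrated in weight $i$. Hence the injections in (2) and (3) induce zero on $h_*$.

Let $\sigma_j$ and $\tau_j$ be the Poincaré series of $h_*(\Delta_j)$ and $h_*(V_j)$. For $j\ge1$ we get
$$(1-z)\sigma_0=1+z^2\tau_1,\qquad(1-z)\sigma_j=z\tau_j+z^2\tau_{j+1},\qquad\tau_j=\sigma_j+z\sigma_{j-1}.$$
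Eliminating the $\tau_j$ leaves
$$(1-z-z^3)\sigma_0=1+z^2\sigma_1,\qquad(1-2z-z^3)\sigma_j=z^2(\sigma_{j-1}+\sigma_{j+1}).$$
These equations determine all coefficients recursively. Let $\rho$ be the power series satisfying $(1-2z-z^3)\rho=z^2(1+\rho^2)$. Then the solution is
$$\sigma_j=\rho^j\sigma_0,\qquad\sigma_0=(1-z-z^3-z^2\rho)^{-1}.$$
Solving the quadratic equation for $\rho$ gives the stated formula. ∎

### 4.4. Proof of Theorem C

Let $R=\mathbb F_2$ and $a=0$. Let $T$ be the free algebra on the vertices of $\Gamma_n$, let $\mathfrak m$ be its augmentation ideal, and let $J$ be the kernel of $T\to\mathcal{TL}(\Gamma_n)$. Left ideals of $T$ are free, so we have the classical Gruenberg resolution
$$\cdots\to J^2/J^3\to J\mathfrak m/J^2\mathfrak m\to J/J^2\to\mathfrak m/J\mathfrak m\to T/J\to\mathbb 1 .$$
It gives an isomorphism, natural in $n$,
$$H_3(\Gamma_n)\cong\frac{J\mathfrak m\cap\mathfrak mJ}{J^2+\mathfrak mJ\mathfrak m}.$$

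Since $2=0$, the words $uvuv$ and $vuvu$ lie in $J$. Put
$$X=t_0\,(t_1t_0)\,(t_2t_1t_0)\cdots(t_n\cdots t_1t_0),\qquad w=vuvu\,X\,vuv .$$
Then $w\in J\mathfrak m$. As $u$ is distant from every letter of $X$, we also have
$$w=vuv\,(uX-Xu)\,vuv+vuv\,X\,uvuv\in\mathfrak mJ.$$
So $w$ represents a class in $H_3(\Gamma_n)$.

Let $\widehat\Gamma_n$ be obtained from $\Gamma_n$ by changing the label $4$ to $\infty$. In $w$, successive occurrences of any letter are separated by a neighbour. For $i\ge1$, successive occurrences of $t_i$ are separated by both $t_{i-1}$ and $t_{i+1}$. Hence $w$ is normal for $\widehat\Gamma_n$. Moreover $\mathcal L(w)=\mathcal R(w)=\{v\}$.

Define $\varphi\colon T\to\mathbb F_2$ by taking the coefficient of $U_w$ in $\mathcal{TL}(\widehat\Gamma_n)$. Then $\varphi(w)=1$, and $\varphi$ vanishes on words not involving $t_n$. It remains to prove that $\varphi$ vanishes on $J^2+\mathfrak mJ\mathfrak m$.

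Suppose that $y$ is a word with $\varphi(y)\neq0$. Then $y$ is taken to $w$ by interchanges and by shortening moves among $t_1,\dots,t_n$. So the subword of $y$ in the letters $u,v$ is $vuvuvuv$. The letter $t_0$ occurs in $y$, and all its occurrences lie between the second and third $v$.

The image of $J$ in $\mathcal{TL}(\widehat\Gamma_n)$ is the ideal generated by $uvuv$ and $vuvu$. The image of $J^2$ is therefore spanned by words with at least eight letters from $\{u,v\}$, and $\varphi(J^2)=0$.

The image of $\mathfrak mJ\mathfrak m$ is spanned by words $y=y_1gy_2$, with $g\in\{uvuv,vuvu\}$ and $y_1,y_2$ non-empty. Suppose $\varphi(y)\ne0$. The factor $g$ cannot contain both the second and third $v$. So it consists of the first four or the last four letters of the subword $vuvuvuv$.

In the first case, $y_1$ is a non-empty word in $t_1,\dots,t_n$. Its first letter lies in $\mathcal L(y)$, and $\mathcal L(y)\subseteq\mathcal L(w)=\{v\}$ by Lemma 2.3. This is a contradiction. The second case is excluded in the same way, using $y_2$ and $\mathcal R(w)$.

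Thus $\varphi$ induces a non-zero functional on $H_3(\Gamma_n)$ that vanishes on the image of $H_3(\Gamma_{n-1})$. ∎

## References

[BBRS] R. Boyd, G. Boyde, O. Randal-Williams and R. J. Sroka, *Even Temperley–Lieb algebras and the dga of planar loops*, preprint, 2025.

[BH] R. Boyd and R. Hepworth, *The homology of the Temperley–Lieb algebras*, Geom. Topol. 28 (2024).

[Bo] R. Boyd, *Homological stability for Artin monoids*, Proc. London Math. Soc. 121 (2020).

[By] G. Boyde, *Stable homology isomorphisms for the partition and Jones annular algebras*, Selecta Math. 30 (2024).

[FG] A. Fisher and D. Graves, *Cohomology of dilute Temperley–Lieb algebras*, arXiv:2603.18704.

[FH] C. C. Fast and I. V. Hicks, *Effects of vertex degrees on the zero-forcing number and propagation time of a graph*, Discrete Appl. Math. 250 (2018).

[Gra] J. J. Graham, *Modular representations of Hecke algebras and related algebras*, PhD thesis, University of Sydney, 1995.

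[Gr1] R. M. Green, *Generalized Temperley–Lieb algebras and decorated tangles*, J. Knot Theory Ramifications 7 (1998).

[Gr2] R. M. Green, *Star reducible Coxeter groups*, Glasgow Math. J. 48 (2006).

[He] R. Hepworth, *Homological stability for families of Coxeter groups*, Algebr. Geom. Topol. 16 (2016).

[Mo] I. Moselle, *Homological stability for Iwahori–Hecke algebras of type $B_n$*, J. Pure Appl. Algebra 228 (2024).

[MS] P. Martin and H. Saleur, *The blob algebra and the periodic Temperley–Lieb algebra*, Lett. Math. Phys. 30 (1994).

[MW] P. Martin and D. Woodcock, *On the structure of the blob algebra*, J. Algebra 225 (2000).

[RW] O. Randal-Williams, *A remark on the homology of Temperley–Lieb algebras*, note, 2021.

[Sr] R. J. Sroka, *The homology of a Temperley–Lieb algebra on an odd number of strands*, arXiv:2202.08799.

[St1] J. R. Stembridge, *On the fully commutative elements of Coxeter groups*, J. Algebraic Combin. 5 (1996).

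[St2] J. R. Stembridge, *The enumeration of fully commutative elements of Coxeter groups*, J. Algebraic Combin. 7 (1998).
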